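\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\Cs}{C$^\ast$}
\newcommand{\rg}{\mathrm{C}_{\mathrm r}^\ast}
\newcommand{\IB}{\mathbb B}
\newcommand{\IF}{\mathbb F}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\title[\Cs-simplicity has no local obstruction: a short proof]
{A short proof that \Cs-simplicity has no local obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suzuki proved that every totally disconnected locally compact group is an open subgroup of a \Cs-simple group, which he built as an infinite tower of direct and free products. We give a short self-contained proof that his group is \Cs-simple. It uses no conditional expectation, no averaging and no operator norm estimate. It also shows that the tower is unnecessary: the first stage is already \Cs-simple.
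\end{abstract}
\maketitle

\section{Introduction}
The reduced group \Cs-algebra records which unitary representations of a locally compact group are weakly contained in the regular one. The group is called \emph{\Cs-simple} when this algebra is simple. The subject began with Powers's theorem on free groups \cite{Pow}, and the discrete case is now well understood \cite{KK}, \cite{BKKO}, \cite{Haa}, \cite{Ken}.

Much less is known about non-discrete groups. Raum showed that a \Cs-simple group is totally disconnected \cite{Rau}. Suzuki gave non-discrete examples \cite{Suz17}, answering a question of de la Harpe \cite{Har07}. He then associated to every totally disconnected locally compact group $G$ a group $\cG$ containing $G$ as an open subgroup, and proved that $\cG$ is \Cs-simple (Theorem 3.1 of \cite{Suz22}).

We know of two earlier proofs of this theorem. Suzuki's proof combines a faithful conditional expectation on a corner of a crossed product, a projection coming from a Bernoulli shift, and Dykema's simplicity theorem for reduced free products \cite{Dy}. A more elementary proof, and the closest to ours, is due to Mukohara (Lemma 3.1 and Example 3.3 of \cite{Muk}). She averages an element of an ideal towards its image under the faithful conditional expectation onto $\rg(K)$, where $K<G$ is compact and open. The averages are controlled by the norm estimate of Paschke and Salinas \cite{PS}, applied to a triple free product taken from higher stages of the tower.

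In this article we remove the expectation, the averaging and the norm estimate. We take one state which annihilates a given proper ideal, and conjugate it by the powers of one group element. In place of the estimate, we only need the fact that a state tends to zero along a sequence of pairwise orthogonal projections. The argument does not use the higher stages either. It therefore proves that every stage of the tower is \Cs-simple, and it gives compactly generated examples. Apart from basic facts on \Cs-algebras and Haar measure, we use only van Dantzig's theorem and the normal form in a free product. The further results of \cite{Suz22}, on KMS weights and factor types, are not treated here.

Several of the ideas are borrowed. For discrete groups, moving a state towards the canonical trace is the point of view of Haagerup \cite{Haa} and Kennedy \cite{Ken}, who use it as the dual form of Powers averaging. The hypothesis of Lemma \ref{Lem:state} is a variant of de la Harpe's Powers property \cite{Har85}; locally compact variants were first considered in \cite{Rau}. Conjugating words by a high power of a generator goes back to \cite{Pow}. Elements centralizing $K$ are used in Section 4 of \cite{Suz22} and in \cite{Muk}, and the conjugation by an element whose stabilizer is exactly $K$ is Mukohara's.

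\section{Preliminaries}
This section contains all the analysis in the article.

\subsection*{Notations}
Let $H$ be a totally disconnected locally compact group, with left Haar measure $\mu$ and left regular representation $\lambda$ on $L^2(H)$. Ideals of $\rg(H)\subset\IB(L^2(H))$ are closed and two-sided. They are thus stable under multiplication by the multipliers $\lambda_s$, $s\in H$. For a compact open subgroup $K<H$, let
\[p_K:=\mu(K)^{-1}\lambda(\chi_K)\in\rg(H)\]
be the projection onto the $K$-fixed vectors. Then $\lambda_sp_K=p_K$ for $s\in K$, and $p_L\geq p_K$ for open subgroups $L<K$.

By a \emph{local basis} we mean a neighborhood basis at $e$ consisting of compact open subgroups. One exists by van Dantzig's theorem \cite{Dan}. If $\cK$ is a local basis, then the functions $\chi_{sK}$ ($s\in H$, $K\in\cK$) span dense subspaces of $L^1(H)$ and $L^2(H)$, because functions in $C_c(H)$ are uniformly continuous. In particular the operators $\lambda_sp_K$ span a dense subspace of $\rg(H)$.

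\subsection*{On states}
Recall that if a state $\psi$ takes the value $1$ at a projection $p$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eq:state}
\psi(x)=\psi(xp)=\psi(pxp)\quad\text{for all }x.
\end{equation}

\begin{Lem}\label{Lem:state}
Let $\cK$ be a local basis of $H$. Assume that for every $K\in\cK$ and every finite set $F\subset H\setminus K$, there are an open set $D\subset H$ and an element $t\in H$ centralizing $K$ such that
\begin{equation}\label{Eq:D}
sD\cap D=\emptyset\quad(s\in F),\qquad t^kD\cup D=H\quad(k\geq1).
\end{equation}
Then $H$ is \Cs-simple.
\end{Lem}
\begin{proof}
Let $I\neq\rg(H)$ be an ideal. By the density noted above, $p_K\notin I$ for some $K\in\cK$, and hence for all smaller $K\in\cK$. Fix any such $K$. Some state of $\rg(H)/I$ takes the value $1$ at the image of $p_K$. Pulling it back and extending it, we get a state $\varphi$ on $\IB(L^2(H))$ with
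\[\varphi|_I=0,\qquad\varphi(p_K)=1.\]

Given a finite set $F\subset H\setminus K$, take $D$ and $t$ as in the assumption, and let $q$ be the projection onto $L^2(D)$. By \eqref{Eq:D}, we have $q\lambda_sq=0$ for $s\in F$, and the projections $\lambda_t^k(1-q)\lambda_t^{-k}$, $k\geq1$, are pairwise orthogonal. So $\varphi$ tends to zero along these projections. Let $\psi_F$ be a weak-$\ast$ cluster point of the sequence of states $\varphi(\lambda_t^k\,\cdot\,\lambda_t^{-k})$. As $\lambda_t$ commutes with $p_K$, we obtain
\[\psi_F|_I=0,\qquad\psi_F(p_K)=1,\qquad\psi_F(q)=1.\]
For every open subgroup $L<K$, equation \eqref{Eq:state} now gives
\[\psi_F(\lambda_sp_L)=\psi_F(\lambda_s)=
\begin{cases}
\psi_F(\lambda_sp_K)=1&\text{if }s\in K,\\
\psi_F(q\lambda_sq)=0&\text{if }s\in F.
\end{cases}\]
The vector state $\omega:=\mu(K)^{-1}\langle\,\cdot\,\chi_K,\chi_K\rangle$ satisfies $\omega(\lambda_sp_L)=\chi_K(s)$ for all $s\in H$. Thus, as $F$ increases, the states $\psi_F$ converge to $\omega$ on a dense subspace of $\rg(H)$, hence on all of $\rg(H)$. It follows that $\omega|_I=0$.

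Consequently, for $x\in I$ and $s\in H$,
\[\|x\chi_{sK}\|^2=\mu(K)\,\omega(\lambda_s^\ast x^\ast x\lambda_s)=0.\]
This holds for all sufficiently small $K\in\cK$, and the corresponding vectors $\chi_{sK}$ span a dense subspace of $L^2(H)$. Hence $I=0$.
\end{proof}

\section{\Cs-simplicity of Suzuki's groups}
Let $G$ be any totally disconnected locally compact group. We call an action $\alpha$ of $G$ by automorphisms of a discrete group $\Gamma$ \emph{admissible} if all stabilizers $G_u$, $u\in\Gamma$, are open, and every neighborhood of $e$ in $G$ contains $G_u$ for some $u\neq e$. The basic example is the translation action on
\[\Upsilon:=\bigoplus_{K}\bigoplus_{G/K}\IZ/2\IZ,\]
where $K$ runs over the compact open subgroups of $G$. Indeed the generator $\delta_K$ at the coset $K\in G/K$ has stabilizer $K$.

We extend an admissible action to $\Gamma\ast\IZ$ by letting $G$ fix the generator $z$ of $\IZ$. With the product topology, $(\Gamma\ast\IZ)\rtimes G$ is a totally disconnected locally compact group in which $G$ is open.

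The construction of \cite{Suz22} iterates this operation, with new copies of $\Upsilon$ and $\IZ$ at each step:
\[\Gamma_1:=\Upsilon,\qquad\Gamma_{n+1}:=(\Gamma_n\ast\IZ)\times\Upsilon,\qquad\cG_n:=(\Gamma_n\ast\IZ)\rtimes G.\]
Suzuki's group $\cG$ is the increasing union of the groups $\cG_n$, each of which is open in it. Part (ii) of the next theorem is Theorem 3.1 of \cite{Suz22}.

\begin{Thm}\label{Thm:main}
Let $G$ be a totally disconnected locally compact group.
\begin{enumerate}
\item[(i)] For every admissible action $G\curvearrowright\Gamma$, the group $H:=(\Gamma\ast\IZ)\rtimes G$ is \Cs-simple. In particular every $\cG_n$ is \Cs-simple.
\item[(ii)] The group $\cG$ is \Cs-simple.
\end{enumerate}
\end{Thm}
\begin{proof}
(i) We apply Lemma \ref{Lem:state} to the local basis formed by the compact stabilizers $G_u$, $u\in\Gamma\setminus\{e\}$. Fix such a group $K=G_u$ and a finite set $F\subset H\setminus K$.

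Write the elements of $\Gamma\ast\IZ$ as reduced words, whose syllables lie alternately in $\Gamma\setminus\{e\}$ and $\langle z\rangle\setminus\{e\}$. Let $W$ be the set of words which begin with a nonzero power of $z$. This set is $\alpha$-invariant. If $v\notin W$ and $k\geq1$, then $z^{-k}v\in W$. Thus $z^kW\cup W=\Gamma\ast\IZ$.

Write each $s\in F$ as $s=vg$ with $v\in\Gamma\ast\IZ$ and $g\in G$. Choose $m\geq1$ larger than the absolute value of every exponent of $z$ in these words $v$. Put
\[w:=z^mu,\qquad t:=wzw^{-1},\qquad D:=wWG.\]
Then $D$ is open, $t$ centralizes $K$ because $u$ and $z$ do, and $t^kD\cup D=H$ for $k\geq1$. For $s=vg\in F$ we have
\[sD=wv'WG,\qquad\text{where }v':=u^{-1}(z^{-m}vz^m)\alpha_g(u).\]
If $v\neq e$, then $z^{-m}vz^m$ begins and ends with a nonzero power of $z$, by the choice of $m$. If $v=e$, then $g\notin G_u$, so $v'=u^{-1}\alpha_g(u)\in\Gamma\setminus\{e\}$. In both cases $v'$ begins and ends with a syllable from $\Gamma$. Hence $v'W\cap W=\emptyset$, that is, $sD\cap D=\emptyset$. This proves \eqref{Eq:D}.

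(ii) Let $K<G$ be a compact open subgroup and let $F\subset\cG\setminus K$ be finite. Choose $n$ with $F\subset\cG_n$. The proof of (i), with $u=\delta_K\in\Gamma_1\subset\Gamma_n$, gives $t$ centralizing $K$ and an open set $D$ which satisfy \eqref{Eq:D} in $\cG_n$. Let $T$ be a set of representatives for $\cG_n\backslash\cG$. Then $t$ and $DT$ satisfy \eqref{Eq:D} in $\cG$, so Lemma \ref{Lem:state} applies.
\end{proof}

\section{On other ambient groups}
If one only wants some \Cs-simple group in which $G$ is open, the word argument can be shortened further. Let $X$ be the $G$-set consisting of infinitely many disjoint copies of $G/K$ for each compact open subgroup $K<G$. Let $G$ act on the free group $\IF_X$ by permuting the generators.

\begin{Thm}
The group $\IF_X\rtimes G$ is \Cs-simple.
\end{Thm}
\begin{proof}
Let $K<G$ be a compact open subgroup, and let $F$ be a finite set of elements $vg\notin K$, with $v\in\IF_X$ and $g\in G$. Choose a generator $t\in X$ with stabilizer $K$ whose orbit contains no generator occurring in these words $v$. Let $W$ be the set of reduced words beginning with $t^{\pm1}$, and put $D:=WG$. Then $t$ centralizes $K$, and $t^kD\cup D$ is the whole group for $k\geq1$. For $vg\in F$, every word in $v(g\cdot W)$ begins with the first letter of $v$ if $v\neq e$, and with $(g\cdot t)^{\pm1}$ if $v=e$. In neither case is this letter $t^{\pm1}$. So \eqref{Eq:D} holds, and Lemma \ref{Lem:state} applies.
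\end{proof}

The group $\cG$ is never compactly generated, being a strictly increasing union of open subgroups. Removing the tower also removes this restriction.

\begin{Cor}
Let $G$ be a compactly generated totally disconnected locally compact group with a compact open subgroup $U$ such that $\bigcap_{g\in G}gUg^{-1}=\{e\}$. Then $G$ is an open subgroup of a compactly generated \Cs-simple group.
\end{Cor}
\begin{proof}
Let $G$ act on $\Gamma:=\bigoplus_{G/U}\IZ$ by translation. For distinct cosets $g_1U,\ldots,g_rU$, the element $\sum_{j=1}^rj\delta_{g_jU}$ has stabilizer $\bigcap_{j=1}^rg_jUg_j^{-1}$. By the assumption and the compactness of $U$, every neighborhood of $e$ contains such a finite intersection. The action is thus admissible, and $(\Gamma\ast\IZ)\rtimes G$ is \Cs-simple by Theorem \ref{Thm:main}. This group is generated by $G$, $\delta_U$ and $z$.
\end{proof}

The corollary applies, for instance, to $\mathrm{PSL}_d(\IQ_p)$ and to the automorphism group of the $d$-regular tree, for $d\geq3$.

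\end{document}
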